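\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.4cm]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\renewcommand{\P}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\L}{\mathbb{L}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\Ext}{E^{N}_{ext}}
\newcommand{\tod}{\xrightarrow{(d)}}

\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}[lem]{Proposition}

\title{\textbf{A short proof of the phase transitions of the chase-escape process on large complete graphs}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In the chase-escape process, infected individuals infect their susceptible neighbors at rate $\lambda$, and recovered individuals cure their infected neighbors at rate $1$. Kortchemski proved that on a large complete graph the probability that the infection reaches everyone tends to $0$, $1/2$ or $1$ according as $\lambda<1$, $\lambda=1$ or $\lambda>1$. We give a proof of this theorem which fits on one page. We let the number of infected individuals evolve after it has hit zero, and we compute exactly the expected number of times it jumps from $0$ back to $1$. This computation replaces the Poisson couplings and the large deviation estimates of the original proof. Similar elementary arguments give the limit laws and the moments of the final state, including the phase transitions at $\lambda=1/2$ and $\lambda=(\sqrt5-1)/2$.
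\end{abstract}

\section*{Introduction}

We revisit the chase-escape process on the complete graph. This is an epidemic model in which recovery, like infection, is transmitted by contact. It was first analyzed on infinite trees, by Kordzakhia \cite{Kord05} and Bordenave \cite{Bor14}. The case of the complete graph was solved by Kortchemski \cite{Kor15}, and our purpose is to give simpler proofs of his results.

\paragraph{The chase-escape process.} Fix $\lambda>0$. Each vertex of the complete graph $K_{N+2}$ is susceptible, infected or recovered. A susceptible vertex becomes infected at rate $\lambda$ times its number of infected neighbors. An infected vertex becomes recovered at rate equal to its number of recovered neighbors. Initially $N\geq1$ vertices are susceptible, one is infected and one is recovered. The process is stopped as soon as the susceptible class or the infected class is empty. We write $S^{(N)}$, $I^{(N)}$, $R^{(N)}$ for the sizes of the three classes at that moment. All limits are taken as $N\to\infty$.

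\paragraph{The critical value of $\lambda$.} Let $\Ext=\{S^{(N)}=0\}$ be the event that the infection reaches every susceptible vertex. The main theorem is the following \cite[Theorem 1]{Kor15}.

\begin{thm}\label{thm:critical}
We have
$$\P(\Ext)\quad\longrightarrow\quad\begin{cases}0&\text{if }\lambda\in(0,1),\\ 1/2&\text{if }\lambda=1,\\ 1&\text{if }\lambda>1.\end{cases}$$
\end{thm}

Its proof is contained in Sections \ref{sec:dec} and \ref{sec:crit}. The later sections deal with the other results of \cite{Kor15}.

\paragraph{The final state.} Let $\cE,\cE'$ be independent exponential variables of parameter $1$, and set $V=\cE'/\cE^{1/\lambda}$. Let $G$ satisfy $\P(G=i)=2^{-i-1}$ for $i\geq0$. The next statement gathers \cite[Theorems 2--4]{Kor15}.

\begin{thm}\label{thm:law}
The following convergences in distribution hold.
\begin{enumerate}
\item[(i)] If $\lambda<1$, then $S^{(N)}/N^{1-\lambda}\tod\cE^\lambda$, $(N-R^{(N)})/N^{1-\lambda}\tod\cE^\lambda$ and $I^{(N)}\tod0$.
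\item[(ii)] If $\lambda=1$, then $S^{(N)}\tod G$, $R^{(N)}/N\tod\min(V,1)$ and $I^{(N)}/N\tod(1-V)_+$. Here $V$ has density $(1+x)^{-2}$ on $(0,\infty)$.
\item[(iii)] If $\lambda>1$, then $S^{(N)}\tod0$, $R^{(N)}/N^{1/\lambda}\tod V$ and $(N-I^{(N)})/N^{1/\lambda}\tod V$.
\end{enumerate}
\end{thm}

\paragraph{Phase transitions.} There are two more transitions below the critical value. The mean $\E[I^{(N)}]$ tends to $0$ for $\lambda<1/2$ and to infinity for $\lambda>1/2$, and the growth exponent of $N-\E[R^{(N)}]$ switches from $1-\lambda$ to $2-1/\lambda$ at $\lambda=(\sqrt5-1)/2$. Precise statements are in Section \ref{sec:Lp}, where we also point out three corrections to the statements in the arXiv version of \cite{Kor15}.

\paragraph{Related work.} Bailey et al.\ \cite{B25} introduced a variant in which infected vertices may also recover spontaneously. Junge \& Rodr\'iguez \cite{JR25} extended Theorem \ref{thm:critical} to this variant by running the argument of \cite{Kor15} with a Gamma variable in place of an exponential one. We know of no proof of Theorem \ref{thm:critical} that does not rest on that argument.

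\paragraph{Techniques.} We borrow two ideas from \cite{Kor15}. The first is to represent the dynamics by a death process and an independent Yule process, which is an Athreya--Karlin embedding \cite{AK68}. The second is to compare $\Ext$ with the event that the $N$-th death precedes the $N$-th birth. The whole difficulty is to show that these two events have asymptotically the same probability. In \cite[Lemma 2.1 and Section 5.1]{Kor15}, this is done by reversing the death process in time, turning both processes into Poisson processes through Kendall's representation, and applying deviation estimates separately to early and late jumps and to $\lambda=1$ and $\lambda>1$.

Our contribution is to do this step by the classical device of counting level crossings. The two events can differ only if the number of infected individuals, continued past its first zero, jumps from $0$ to $1$. A Yule process has a geometric law at each fixed time, so the expected number of such jumps is given by a binomial generating function. It tends to $0$ by bounded convergence, for all $\lambda$ at once. No result of \cite{Kor15} is used below.

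\section{Decoupling in continuous time}\label{sec:dec}

Let $\xi_1,\dots,\xi_N$ be independent exponential variables of parameter $\lambda$, and set
$$\cS(t)=\#\{j:\xi_j>t\},\qquad \sigma=\max_j\xi_j .$$
Let $\cR$ be an independent Yule process: $\cR(0)=1$, and $\cR$ jumps from $r$ to $r+1$ at rate $r$. Let $\rho_k$ be its $k$-th jump time. For \emph{all} $t\geq0$, define
$$\cI(t)=N+2-\cS(t)-\cR(t),\qquad\text{and let}\qquad\tau=\inf\{t\geq0:\cI(t)=0\}.$$
The process $\cI$ starts at $1$, goes up by one at each $\xi_j$, and goes down by one at each $\rho_k$. Almost surely these times are distinct. We allow $\cI$ to take negative values.

\begin{prop}\label{prop:dec}
The triple $(S^{(N)},I^{(N)},R^{(N)})$ has the same law as $(\cS,\cI,\cR)(\tau\wedge\sigma)$.
\end{prop}

\begin{proof}
When the class sizes are $(s,i,r)$ with $s,i\geq1$, infections occur at rate $\lambda si$ and recoveries at rate $ri$. Dividing both rates by $i$ does not affect the jump chain, and gives the rates of $(\cS,\cI,\cR)$. The two chains have the same initial state and the same stopping rule.
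\end{proof}

From now on we identify the two triples, so that $\Ext=\{\sigma<\tau\}$ and $S^{(N)}=\cS(\tau)$. The only property of $\cR$ needed for Theorem \ref{thm:critical} is the geometric law
\begin{equation}\label{eq:geom}
\P(\cR(t)=k+1)=e^{-t}(1-e^{-t})^{k},\qquad k\geq0,
\end{equation}
which one checks on the forward equations (see also \cite[Section 2.5]{Nor}). This formula and the definition of $\sigma$ give, respectively,
\begin{equation}\label{eq:cdf}
\P(\rho_k\leq t)=\P(\cR(t)>k)=(1-e^{-t})^k,\qquad \P(\lambda\sigma\leq t)=(1-e^{-t})^N .
\end{equation}

\section{Critical value for extinction probabilities}\label{sec:crit}

Call a jump of $\cI$ from $0$ to $1$ a \emph{revival}, and let $B_N$ be the event that there is at least one revival.

\begin{lem}\label{lem:rev}
For every $\lambda>0$, we have $\P(B_N)\to0$.
\end{lem}

\begin{proof}[Proof of Theorem \ref{thm:critical}]
Since $\cI(\sigma-)=N+1-\cR(\sigma)$, the event $\{\sigma<\rho_N\}$ says that $\cI$ is positive just before time $\sigma$. The event $\Ext$ says that $\cI$ is positive on all of $[0,\sigma)$. If the first holds and the second does not, there has been a revival. Hence
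\begin{equation}\label{eq:sand}
0\leq\P(\sigma<\rho_N)-\P(\Ext)\leq\P(B_N),
\end{equation}
and by Lemma \ref{lem:rev} it remains to find the limit of $\P(\sigma<\rho_N)$.

By \eqref{eq:cdf}, the independent variables $\lambda\sigma$ and $\rho_N$ have the same continuous law. So $\P(\sigma<\rho_N)=1/2$ when $\lambda=1$. Moreover $\P(\rho_N\leq a\ln N)=(1-N^{-a})^N$ tends to $0$ for $0<a<1$ and to $1$ for $a>1$. Thus $\rho_N/\ln N\to1$ and $\sigma/\ln N\to1/\lambda$ in probability, which settles the cases $\lambda\neq1$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:rev}]
A revival can only occur at one of the times $\xi_j$, so $\P(B_N)\leq N\,\P(\cI(\xi_1-)=0)$. Given $\xi_1=t$, we have $\cI(t-)=D+2-\cR(t)$, where $D=\#\{j\geq2:\xi_j<t\}$ is binomial with parameters $(N-1,1-e^{-\lambda t})$ and independent of $\cR$. By \eqref{eq:geom},
$$\P\big(\cI(\xi_1-)=0\mid\xi_1=t\big)=\E\big[e^{-t}(1-e^{-t})^{D+1}\big]=e^{-t}(1-e^{-t})\big(1-e^{-t}(1-e^{-\lambda t})\big)^{N-1}.$$
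By concavity and monotonicity of $1-e^{-t}$, we have $1-e^{-t}\leq\max(1,1/\lambda)(1-e^{-\lambda t})$. Therefore
\begin{equation}\label{eq:key}
\P(B_N)\leq\max(1,1/\lambda)\;\E\big[NY(1-Y)^{N-1}\big],\qquad\text{where } Y=e^{-\xi_1}(1-e^{-\lambda\xi_1}).
\end{equation}
The variable $Y$ lies in $(0,1)$ and does not depend on $N$. For $y\in(0,1)$, the quantity $Ny(1-y)^{N-1}$ tends to $0$, and it is at most $1$ because it is a binomial probability. Bounded convergence concludes the proof.
\end{proof}

\section{Large population limit: convergence in distribution}\label{sec:law}

\subsection{Susceptible individuals in the final state}

Set $m_N=\max(1,N^{1-\lambda})$. Let $L$ denote $\cE^\lambda$, $G$ or $0$ according as $\lambda<1$, $\lambda=1$ or $\lambda>1$. One first moment bound will give both the limit law and the moments of $S^{(N)}$.

\begin{lem}\label{lem:S}
Let $f:[0,\infty)\to[0,\infty)$ be continuous, with at most polynomial growth. Then
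$$\E\big[f(S^{(N)}/m_N)\big]\leq\E[f(L)]+o(1)+\frac{1+o(1)}{\lambda N}\max_{0\leq s\leq N}f(s/m_N).$$
\end{lem}

\begin{proof}
If $S^{(N)}=s$, then $\tau=\rho_{N+1-s}$, and so $\cS(\rho_{N+1-s})=s$. By \eqref{eq:cdf}, $e^{-\rho_k}$ has density $k(1-x)^{k-1}$ on $(0,1)$. Given $e^{-\rho_k}=x$, the variable $\cS(\rho_k)$ is binomial with parameters $(N,x^\lambda)$. Hence
$$\P(S^{(N)}=s)\leq\int_0^1(N+1-s)\binom Ns x^{\lambda s}\,b^{N-s}\,dx,\qquad\text{where } b=(1-x)(1-x^\lambda).$$
Put $g=x^\lambda+b=1-x(1-x^\lambda)$, and let $Z$ be binomial with parameters $(N,x^\lambda/g)$. Summing over $s$, we get
$$\E\big[f(S^{(N)}/m_N)\big]\leq\int_0^1g^N\,\E\big[(N+1-Z)f(Z/m_N)\big]\,dx .$$

On $(0,1/2]$, substitute $x=y/N$. Then $g^N\leq\exp(-(1-2^{-\lambda})y)$ and $\E[Z]\leq2m_Ny^\lambda$. The $k$-th factorial moment of $Z$ is at most $\E[Z]^k$, so $\E[(Z/m_N)^k]\leq C_k(1+y^\lambda)^k$ for every integer $k\geq1$, with $C_k$ depending only on $k$. For fixed $y$, we have $g^N\to e^{-y}$, $\E[Z]\sim N^{1-\lambda}y^\lambda$ and $Z/N\to0$ in probability. Also $Z/m_N$ converges in law to a variable $L_y$, which is $y^\lambda$ if $\lambda<1$, Poisson of mean $y$ if $\lambda=1$, and $0$ if $\lambda>1$. The moment bound provides uniform integrability for fixed $y$ and domination in $y$. So this part of the integral tends to $\int_0^\infty e^{-y}\,\E[f(L_y)]\,dy=\E[f(L)]$.

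On $[1/2,1)$, bound $f$ by its maximum and use $\E[N+1-Z]=1+Nb/g$. It remains to show that
$$N\int_{1/2}^1\big(g^N+Nb\,g^{N-1}\big)\,dx\longrightarrow\frac1\lambda .$$
Substitute $x=1-y/N$. The ratio $(1-x^\lambda)/(1-x)$ lies between $\min(1,\lambda)$ and $\max(1,\lambda)$. Hence $Nb\leq\max(1,\lambda)y^2/N$ and, for $N\geq2$, $g^{N-1}\leq\exp(-\min(1,\lambda)y/4)$. Since $g^N\to e^{-\lambda y}$ for fixed $y$, dominated convergence gives the limit $\int_0^\infty e^{-\lambda y}dy=1/\lambda$.
\end{proof}

\subsection{Recovered and infected individuals in the final state}

\begin{proof}[Proof of Theorem \ref{thm:law}]
Applying Lemma \ref{lem:S} to $f$ and to $1-f$, for continuous $f$ with values in $[0,1]$, gives $S^{(N)}/m_N\tod L$. Next, \eqref{eq:cdf} shows that $Ne^{-\lambda\sigma}\tod\cE$, and that for $z>0$,
$$\P\big(\cR(\sigma)>zN^{1/\lambda}\big)=\E\Big[(1-e^{-\sigma})^{\lfloor zN^{1/\lambda}\rfloor}\Big]\longrightarrow\E\big[e^{-z\cE^{1/\lambda}}\big]=\P(V>z).$$
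Thus $\cR(\sigma)/N^{1/\lambda}\tod V$. When $\lambda=1$, this formula reads $\P(V>z)=1/(1+z)$.

If $\lambda<1$, Theorem \ref{thm:critical} shows that $I^{(N)}=0$ with probability tending to $1$. If $\lambda>1$, it shows that $S^{(N)}=0$ and $R^{(N)}=\cR(\sigma)$ with probability tending to $1$. If $\lambda=1$, we use Lemma \ref{lem:rev}: outside $B_N$, the process $\cI$ stays nonpositive after $\tau$, so $I^{(N)}=(N+2-\cR(\sigma))_+$. In each case the remaining assertions follow from $S^{(N)}+I^{(N)}+R^{(N)}=N+2$.
\end{proof}

\section{Large population limit: convergence in $\L^p$}\label{sec:Lp}

\subsection{Main results}

Let $p\geq1$. We say that a convergence $X_N\tod X$ \emph{holds in $\L^p$} if $\E[|X_N|^p]\to\E[|X|^p]<\infty$. This is equivalent to the uniform integrability of $(|X_N|^p)$, and to $\L^p$ convergence under a suitable coupling. The next two theorems correspond to \cite[Theorems 5--7]{Kor15}.

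\begin{thm}[Susceptible individuals]\label{thm:S}
For all $\lambda>0$ and $p\geq1$,
$$\E\big[(S^{(N)}/m_N)^p\big]=\E[L^p]+o(1)+(1+o(1))\,\frac{N^{p-1}}{\lambda\,m_N^p}.$$
In particular:
\begin{enumerate}
\item[(i)] If $\lambda<1$, then $\E[(S^{(N)}/N^{1-\lambda})^p]$ tends to $\Gamma(1+\lambda p)$ for $p<1/\lambda$, tends to $1+1/\lambda$ for $p=1/\lambda$, and is asymptotic to $N^{\lambda p-1}/\lambda$ for $p>1/\lambda$.
\item[(ii)] If $\lambda=1$, then $\E[S^{(N)}]\to2$, and $\E[(S^{(N)})^p]\sim N^{p-1}$ for $p>1$.
\item[(iii)] If $\lambda>1$, then $\E[(S^{(N)})^p]\sim N^{p-1}/\lambda$.
\end{enumerate}
\end{thm}

\begin{thm}[Infected and recovered individuals]\label{thm:IR}
Set $\lambda_*=(\sqrt5-1)/2$.
\begin{enumerate}
\item[(i)] If $\lambda<1$, then $\E[I^{(N)}]\sim\frac12\Gamma(1+1/\lambda)N^{2-1/\lambda}$, which tends to $0$ for $\lambda<1/2$ and to $1$ for $\lambda=1/2$. Moreover
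$$N-\E[R^{(N)}]\sim\begin{cases}\Gamma(1+\lambda)N^{1-\lambda}&\text{if }\lambda<\lambda_*,\\ \big(\Gamma(1+\lambda)+\frac12\Gamma(1+1/\lambda)\big)N^{1-\lambda}&\text{if }\lambda=\lambda_*,\\ \frac12\Gamma(1+1/\lambda)N^{2-1/\lambda}&\text{if }\lambda>\lambda_*.\end{cases}$$
The convergence of $(N-R^{(N)})/N^{1-\lambda}$ holds in $\L^1$ exactly when $\lambda<\lambda_*$.
\item[(ii)] If $\lambda=1$, the convergences of $R^{(N)}/N$ and $I^{(N)}/N$ hold in every $\L^p$. We have $\E[R^{(N)}]\sim N\ln2$ and $\E[I^{(N)}]\sim N(1-\ln2)$.
\item[(iii)] If $\lambda>1$, the convergence of $R^{(N)}/N^{1/\lambda}$ holds in $\L^p$ exactly when $p<\lambda$, and that of $(N-I^{(N)})/N^{1/\lambda}$ exactly when $p<\min(\lambda,\lambda/(\lambda-1))$. Both $\E[R^{(N)}]$ and $N-\E[I^{(N)}]$ are asymptotic to $\Gamma(1-1/\lambda)N^{1/\lambda}$.
\end{enumerate}
\end{thm}

\noindent Our statements differ from those of the arXiv version of \cite{Kor15} in three places.
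\begin{enumerate}
\item[(a)] For $\lambda=1$, the limit law of $I^{(N)}/N$ has an atom of mass $1/2$ at $0$, which is omitted in Theorem 4(ii) there.
\item[(b)] For $\lambda>1$, the constant is $\Gamma(1-1/\lambda)$, whereas its reciprocal is printed in Theorems 6(iii) and 7(iii) there.
\item[(c)] Theorem 7(iii) there gives the range $p<\lambda$ for $(N-I^{(N)})/N^{1/\lambda}$. For $\lambda>2$ the correct range is smaller.
\end{enumerate}

\subsection{Susceptible individuals in the final state}

As observed in \cite{Kor15}, high moments are governed by the event $F_N=\{S^{(N)}=N\}$ that the first jump is a recovery. Its probability is $1/(\lambda N+1)$.

\begin{proof}[Proof of Theorem \ref{thm:S}]
The upper bound is Lemma \ref{lem:S} with $f(z)=z^p$. For the lower bound, put $X_N=(S^{(N)}/m_N)^p$. For every $K>0$,
$$\E[X_N]\geq(N/m_N)^p\,\P(F_N)+\E[\min(X_N,K)]-K\,\P(F_N).$$
By Theorem \ref{thm:law}, the last two terms together tend to $\E[\min(L^p,K)]$. Now let $K\to\infty$.
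\end{proof}

\subsection{Infected and recovered individuals in the final state}

We use Harris' inequality \cite{Har60}, in the following form \cite{EPW67}: if two events are increasing in each of finitely many independent real random variables, then the probability of their intersection is at least the product of their probabilities.

\begin{proof}[Proof of Theorem \ref{thm:IR}]
(i) Set $\kappa=\Gamma(1+1/\lambda)=\int_0^\infty e^{-y^\lambda}dy$. Using the density of $e^{-\rho_k}$ and substituting $x=yN^{-1/\lambda}$, we get
$$\P(\sigma<\rho_k)=\int_0^1k(1-x)^{k-1}(1-x^\lambda)^Ndx=\frac{k}{N^{1/\lambda}}\int_0^{N^{1/\lambda}}\Big(1-\frac{y}{N^{1/\lambda}}\Big)^{k-1}\Big(1-\frac{y^\lambda}{N}\Big)^Ndy .$$
The last integral is monotone in $k$. Since $\lambda<1$, it tends to $\kappa$ both for $k=1$ and for $k=N$, by dominated convergence. Hence
\begin{equation}\label{eq:unif}
\P(\sigma<\rho_k)\sim\kappa\,kN^{-1/\lambda}\qquad\text{uniformly in }1\leq k\leq N.
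\end{equation}
Outside $\Ext$ we have $I^{(N)}=0$. On $\Ext$ we have $I^{(N)}=N+2-\cR(\sigma)=1+\#\{k\leq N:\sigma<\rho_k\}$. Therefore
$$\E[I^{(N)}]=\P(\Ext)+\sum_{k=1}^N\P(\sigma<\tau,\ \sigma<\rho_k).$$
By \eqref{eq:sand} and \eqref{eq:unif}, this is at most $(\kappa/2+o(1))N^{2-1/\lambda}$.

For the lower bound, note that $\rho_k<\tau$ if and only if, for every $i\leq k$, at least $i$ of the $\xi_j$ are smaller than $\rho_i$. So $\{\rho_k<\tau\}$ and $\{\sigma<\rho_k\}$ are both increasing in the independent variables $-\xi_j$ and $\rho_i-\rho_{i-1}$ (with $\rho_0=0$). Also $\{\rho_k<\tau\}=\{S^{(N)}\leq N-k\}$, because $\tau=\rho_{N+1-S^{(N)}}$. Harris' inequality gives
$$\P(\sigma<\tau,\ \sigma<\rho_k)\geq\P(\sigma<\rho_k<\tau)\geq\P(\sigma<\rho_k)\,\P(S^{(N)}\leq N-k).$$
Fix $\delta\in(0,1)$. By Theorem \ref{thm:law}, the last factor tends to $1$ uniformly in $k\leq(1-\delta)N$. Summing over these $k$ and letting $\delta\to0$ proves that $\E[I^{(N)}]\sim\frac\kappa2N^{2-1/\lambda}$.

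The assertions on $R^{(N)}$ now follow from $N-R^{(N)}=S^{(N)}+I^{(N)}-2\geq-2$ and Theorem \ref{thm:S}(i), since $1-\lambda>2-1/\lambda$ exactly when $\lambda<\lambda_*$.

\smallskip
(ii) The variables are uniformly bounded, and $\E[\min(V,1)]=\int_0^1(1+z)^{-1}dz=\ln2$.

\smallskip
(iii) We have $\E[V^p]=\Gamma(1+p)\Gamma(1-p/\lambda)$ for $p<\lambda$, and $\E[V^p]=\infty$ otherwise. So we may assume $p<\lambda$, and choose $q\in(p,\lambda)$. By \eqref{eq:cdf}, given $\sigma$, the variable $\cR(\sigma)$ is stochastically dominated by $1+e^{\sigma}\cE'$, with $\cE'$ independent of $\sigma$. Moreover
$$\E[e^{q\sigma}]=\int_0^1N(1-u)^{N-1}u^{-q/\lambda}\,du=O(N^{q/\lambda}).$$
As $R^{(N)}\leq\cR(\sigma)$, the sequence $R^{(N)}/N^{1/\lambda}$ is bounded in $\L^q$, so its convergence holds in $\L^p$.

Finally, $N-I^{(N)}=R^{(N)}+S^{(N)}-2$. If $p<\lambda/(\lambda-1)$, then $\E[(S^{(N)}/N^{1/\lambda})^p]\to0$ by Theorem \ref{thm:S}(iii), so the convergence of $(N-I^{(N)})/N^{1/\lambda}$ holds in $\L^p$ too. If $p\geq\lambda/(\lambda-1)$, the event $F_N$, on which $I^{(N)}=0$, contributes $N^{p-p/\lambda}/(\lambda N+1)$ to the $p$-th moment. This does not tend to $0$ although $\P(F_N)$ does, so uniform integrability fails. Taking $p=1$ gives the two means.
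\end{proof}

\section{Extensions}

The bound \eqref{eq:key} holds for every $N$ and $\lambda$, and $Y=U^{1/\lambda}(1-U)$ with $U=e^{-\lambda\xi_1}$ uniform on $(0,1)$. This gives two refinements of Theorem \ref{thm:critical}.

First, take $\lambda=1$. Since $u/2\leq u(1-u)\leq u$ on $[0,1/2]$, \eqref{eq:sand} and \eqref{eq:key} yield
$$0\leq\frac12-\P(\Ext)\leq2\int_0^{1/2}Nu\Big(1-\frac u2\Big)^{N-1}du\leq\frac{8}{N+1}.$$

Second, let $\lambda=\lambda_N$ vary so that $(\lambda_N-1)\ln N\to a\in\mathbb{R}$. Then $Y\to U(1-U)$, so $\P(B_N)\to0$ as before. By \eqref{eq:cdf}, the pair $(\lambda_N\sigma-\ln N,\ \rho_N-\ln N)$ converges in law to $(-\ln\cE,-\ln\cE')$. Hence the transition at $\lambda=1$ takes place in a window of width $1/\ln N$, in which
$$\P(\Ext)\longrightarrow\P(\cE'<e^a\cE)=\frac{1}{1+e^{-a}}.$$

\end{document}
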